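\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\alt}{A}
\DeclareMathOperator{\mg}{M}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short classification of $2$-neighbour-transitive codes in Kneser graphs\thanks{{\bf Key words:} $2$-neighbour-transitive code, odd graph, $2$-transitive group\\
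{\bf 2020 Mathematics subject classification:} 05E18, 20B25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 A code in a graph is \emph{$2$-neighbour-transitive} if the vertices at distance $0$, $1$ and $2$ from it form three orbits of its automorphism group. Crnkovi\'c, Hawtin, Mostarac and \v{S}vob derived a list of the codes of this kind in Kneser graphs with minimum distance at least $5$ from classification results for codes in Johnson graphs. We give a short direct proof that uses none of those results. Its only deep input, also needed for the earlier proof, is the list of $2$-transitive groups of odd degree. We also correct the statement, from which two codes were missing: the blocks of the $11$-point biplane and the planes of $\pg_3(2)$.
\end{abstract}

\section{Introduction}

By a \emph{code} in a finite connected graph $\varGamma$ we mean a set $C$ of at least two vertices, its \emph{codewords}. Write $d(\cdot,\cdot)$ for distance in $\varGamma$. The least value $\delta$ of $d(\alpha,\beta)$ over distinct $\alpha,\beta\in C$ is the \emph{minimum distance} of $C$. We write $C_j$ for the set of vertices whose distance to a nearest codeword is $j$, and $\Aut(C)$ for the group of automorphisms of $\varGamma$ that map $C$ to itself.

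\begin{definition}
 A code $C$ is \emph{$2$-neighbour-transitive} if each of $C$, $C_1$ and $C_2$ is an orbit of $\Aut(C)$.
\end{definition}

Codes in graphs go back to Biggs \cite{Biggs} and Delsarte \cite{Delsarte}, and their symmetry properties are surveyed in \cite{HP}. For Johnson graphs, Liebler and Praeger \cite{LP} began the classification of the codes for which $C$ and $C_1$ are orbits. Neunh\"offer and Praeger \cite{NP} treated the sporadic $2$-transitive groups, partly by computer, and Durante \cite{Durante} settled the affine and projective cases left open in \cite{LP}. Crnkovi\'c, Hawtin, Mostarac and \v{S}vob \cite{CHMS} combined these three papers to obtain their first main result, on $2$-neighbour-transitive codes in Kneser graphs. That result is our subject, and theirs is the only earlier proof that we know of.

Fix a set $\Omega$ of $n$ \emph{points} and an integer $k\geq 2$ with $n\geq 2k+1$. The \emph{Kneser graph} $K(n,k)$ is the disjointness graph on the $k$-subsets of $\Omega$, and the graphs $K(2k+1,k)$ are the \emph{odd graphs}. The codes in the following theorem are described in Examples~\ref{exGolay}--\ref{exBiplane}.

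\begin{theorem}\label{main}
 A code $C$ in $K(n,k)$ is $2$-neighbour-transitive with minimum distance $\delta\geq 5$ if and only if $n=2k+1$ and, after relabelling the points, $C$ is one of the following.
 \begin{enumerate}[{\rm (1)}]
  \item The set of endecads, where $n=23$ and $\Aut(C)\cong\mg_{23}$.
  \item The set of hyperplanes of $\pg_{d-1}(2)$, where $d\geq 4$, $n=2^d-1$ and $\Aut(C)\cong\PGaL_d(2)$.
  \item The set of blocks of the $2$-$(11,5,2)$ design, where $n=11$ and $\Aut(C)\cong\PSL_2(11)$.
 \end{enumerate}
\end{theorem}

For $n\neq 11,15$ this is \cite[Theorem~1.2]{CHMS} together with its converse. For $n=11$ and $n=15$ the statement in \cite{CHMS} is incorrect, since it omits part (3) and the case $d=4$ of part (2). Both codes arise in the proof given there, but are discarded as having minimum distances $1$ and $3$, respectively. The true values are $5$ and $7$ (see Examples~\ref{exBiplane} and~\ref{exHyp}).

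Our proof rests on the fact that the stabiliser of a codeword has two orbits on $\Omega$, of the consecutive lengths $k$ and $k+1$. This forces $\Aut(C)$ to be $2$-transitive, so there are no intransitive or imprimitive codes to analyse. It also makes the $2$-transitive groups easy to handle, without any lists of their subgroups. A centroid excludes the affine groups, one congruence excludes all three families of Lie rank one, a count of lines settles the projective groups, and decoding in the Golay code settles $\mg_{23}$. These arguments replace the appeals in \cite{CHMS} to \cite[Theorems~1.1--1.4]{LP}, \cite[Theorem~1]{NP} and \cite{Durante}. We quote only the list of $2$-transitive groups of odd degree, Fisher's inequality, and textbook properties of the groups and designs named in Section~\ref{prelims}.

Several ideas are borrowed, although we prove what we use. The reduction to odd graphs follows \cite[Theorem~3.1]{CHMS}, and the device of intersecting the complements of two codewords appears in the proof of \cite[Theorem~1.4]{CHMS}. The plan of passing from the action of a codeword stabiliser to $2$-transitivity, and then examining how a codeword meets lines, is due to Liebler and Praeger \cite{LP}. The count in a plane in Lemma~\ref{projective} is the classical divisibility argument for maximal arcs (see \cite[Chapter~12]{Hirschfeld}).

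The list of $2$-transitive groups, which also underlies \cite{LP,NP}, depends on the classification of finite simple groups. This leaves the following question.

\begin{problem}
 Can Theorem~\ref{main} be proved without the classification of finite simple groups?
\end{problem}

Section~\ref{prelims} collects the background and the examples. In Section~\ref{reduction} we show that $n=2k+1$ and that $\Aut(C)$ is $2$-transitive, and in Section~\ref{groups} we prove Theorem~\ref{main}.

\section{Preliminaries}\label{prelims}

From now on $\varGamma=K(n,k)$, and we identify $\Aut(\varGamma)$ with $\Sym(\Omega)$ (see \cite[Corollary~7.8.2]{GR}). For a vertex $\alpha$, put $\overline{\alpha}=\Omega\setminus\alpha$ and let $\varGamma_j(\alpha)$ be the set of vertices at distance $j$ from $\alpha$. The following lemma is well known.

\begin{lemma}\label{distance}
 Let $\alpha,\beta$ be vertices of $\varGamma$ and let $i=|\alpha\cap\beta|$. Then $d(\alpha,\beta)\leq\min\{2(k-i),\,2i+1\}$, with equality if $n=2k+1$.
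\end{lemma}

\begin{proof}
 A \emph{swap} replaces one point of a vertex by a point outside that vertex. Two vertices have a common neighbour exactly when their union has at most $n-k$ points. Hence every swap is achieved by a walk of length $2$. Now $k-i$ swaps turn $\alpha$ into $\beta$, and $i$ swaps turn $\alpha$ into a vertex disjoint from $\beta$, which gives the inequality. If $n=2k+1$, then the ends of any walk of length $2$ are equal or differ by a swap. So a walk from $\alpha$ to $\beta$ of length $2j$ forces $k-i\leq j$, and one of length $2j+1$ forces $i\leq j$.
\end{proof}

In particular, if $C$ has minimum distance at least $5$, then
\begin{equation}\label{meet}
 2\leq|\alpha\cap\beta|\leq k-3\quad\text{for all distinct }\alpha,\beta\in C,\qquad\text{and so}\quad k\geq 5.
\end{equation}

A \emph{$2$-$(v,s,\lambda)$ design}, where $2\leq s<v$ and $\lambda\geq1$, is a family of $s$-subsets (\emph{blocks}) of a $v$-set such that any two points lie in exactly $\lambda$ blocks. \emph{Fisher's inequality} states that such a design has at least $v$ blocks \cite[Chapter~1]{CvL}. For the standard facts quoted in the next three examples see \cite{CvL} and \cite[Pages~7 and~71]{Atlas}. In each example $n=2k+1$, and the value of, or bound on, $\delta$ comes from Lemma~\ref{distance}.

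\begin{example}\label{exGolay}
 Let $n=23$ and regard the binary Golay code $\G$ as a family of subsets of $\Omega$, closed under symmetric difference $\ominus$. Its members have sizes $0,7,8,11,12,15,16,23$, and those of size $11$ are the \emph{endecads}. The Golay code is \emph{perfect}: for each $\alpha\subseteq\Omega$ there is a unique $\omega\in\G$ with $|\alpha\ominus\omega|\leq3$. Its automorphism group $\mg_{23}$ is transitive on the endecads, and the stabiliser $\mg_{11}$ of an endecad has orbits of lengths $11$ and $12$ on $\Omega$. The symmetric difference of two distinct endecads has even size, hence size $8$, $12$ or $16$. So they meet in $7$, $5$ or $3$ points, and the endecads form a code with $\delta\geq7$.
\end{example}

\begin{example}\label{exHyp}
 Let $\Omega$ be the point set of $\pg_{d-1}(2)$, where $d\geq4$. The group $\PGaL_d(2)$ is transitive on the hyperplanes, and the stabiliser of a hyperplane is transitive on the points on it and on the points off it. A hyperplane has $2^{d-1}-1$ points and two distinct hyperplanes share $2^{d-2}-1$ points. So the hyperplanes form a code with $\delta=2^{d-1}-1\geq7$.
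\end{example}

\begin{example}\label{exBiplane}
 Up to isomorphism there is a unique $2$-$(11,5,2)$ design, the \emph{$11$-point biplane}, and its automorphism group is $\PSL_2(11)$. Its blocks may be taken to be the translates of $\alpha=\{1,3,4,5,9\}$ in $\Omega=\Z_{11}$, so this group is transitive on blocks. The automorphisms $u\mapsto 3u$ and $(1\;3)(4\;5)(0\;8)(2\;10)$ generate a subgroup with orbits $\alpha$ and $\overline{\alpha}$. Two distinct blocks share exactly two points, so the blocks form a code with $\delta=\min\{6,5\}=5$.
\end{example}

Finally, we state the odd-degree part of the classification of finite $2$-transitive groups, in the weak form that we need. See \cite[Sections~7.3 and~7.4]{Cameron} or \cite[Section~7.7]{DM}.

\begin{theorem}\label{list}
 If $G\leq\Sym(\Omega)$ is $2$-transitive and $n=|\Omega|\geq11$ is odd, then one of the following holds.
 \begin{enumerate}[{\rm (a)}]
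  \item $G$ contains $\alt_n$.
  \item $\Omega=\F_p^d$ for a prime $p$, and $G\leq\AGL_d(p)$.
  \item $n=q^e+1$, where $q=2^f$ and $e\in\{1,2,3\}$, and $G\leq\Aut(T)$, where $T$ is $\PSL_2(q)$, $\Sz(q)$ or $\PSU_3(q)$, respectively. Here $|\Aut(T)|$ equals $n(n-1)(q-1)f$ if $e\leq2$, and $2n(n-1)(q^2-1)f$ if $e=3$.
  \item $\Omega$ is the point set of $\pg_{d-1}(q)$, where $d\geq3$, and $G\leq\PGaL_d(q)$. (This includes $\alt_7$ acting on $15$ points.)
  \item $n=23$ and $G=\mg_{23}$, acting as in Example~\ref{exGolay}.
  \item $n=11$.
 \end{enumerate}
\end{theorem}

\section{The action on \texorpdfstring{$\Omega$}{Omega}}\label{reduction}

We begin by expressing $2$-neighbour-transitivity in terms of points.

\begin{lemma}\label{local}
 Let $C$ be a code in $K(n,k)$ with $\delta\geq5$ and let $G=\Aut(C)$. Then $C$ is $2$-neighbour-transitive if and only if $n=2k+1$, $G$ is transitive on $C$ and, for each $\alpha\in C$, the orbits of $G_\alpha$ on $\Omega$ are $\alpha$ and $\overline{\alpha}$. In this case $G_\alpha$ is transitive on $\alpha\times\overline{\alpha}$.
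\end{lemma}

\begin{proof}
 Since $\delta\geq5$, for $j=1,2$ the set $C_j$ is the disjoint union of the sets $\varGamma_j(\alpha)$ with $\alpha\in C$. Thus $C$ is $2$-neighbour-transitive if and only if $G$ is transitive on $C$ and each $G_\alpha$ is transitive on both $\varGamma_1(\alpha)$ and $\varGamma_2(\alpha)$.

 Recall that $k\geq5$. If $n\geq2k+2$, then $\varGamma_2(\alpha)$ contains vertices meeting $\alpha$ in $k-1$ points and vertices meeting $\alpha$ in $k-2$ points, so it is not a $G_\alpha$-orbit. If $n=2k+1$, then
 \[
  \varGamma_1(\alpha)=\{\overline{\alpha}\setminus\{v\}\mid v\in\overline{\alpha}\},\qquad
  \varGamma_2(\alpha)=\{(\alpha\setminus\{u\})\cup\{v\}\mid u\in\alpha,\ v\in\overline{\alpha}\},
 \]
 and $G_\alpha$ acts on these sets as it does on $\overline{\alpha}$ and $\alpha\times\overline{\alpha}$. Transitivity on $\alpha\times\overline{\alpha}$ implies transitivity on each factor. Conversely, if $G_\alpha$ is transitive on each factor, then every orbit on $\alpha\times\overline{\alpha}$ has length divisible by $k$ and by $k+1$, hence by $k(k+1)$.
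\end{proof}

\begin{lemma}\label{twotrans}
 Let $C$ be a $2$-neighbour-transitive code in $K(n,k)$ with $\delta\geq5$. Then $G=\Aut(C)$ is $2$-transitive on $\Omega$. In particular, $C$ is a $2$-design and $|C|\geq n$.
\end{lemma}

\begin{proof}
 We use Lemma~\ref{local} throughout. The stabiliser of a codeword $\alpha$ has orbits $\alpha$ and $\overline{\alpha}$, and $G$ moves $\alpha$ because $|C|\geq2$. So $G$ is transitive on $\Omega$.

 Call two points equivalent if they lie in exactly the same codewords. By transitivity the equivalence classes have a common size. This size divides both $|\alpha|=k$ and $|\overline{\alpha}|=k+1$, so it is $1$. As all points lie in equally many codewords, it follows that for any distinct points $u,v$ some codeword contains $u$ but not $v$.

 Now let $u\in\Omega$ and $v,w\in\Omega\setminus\{u\}$. Choose codewords $\beta,\gamma$ containing $u$ with $v\in\overline{\beta}$ and $w\in\overline{\gamma}$. Since $G_\beta$ is transitive on $\beta\times\overline{\beta}$, the set $\overline{\beta}$ lies in a single $G_u$-orbit, and likewise so does $\overline{\gamma}$. These two sets meet, as each contains $k+1$ of the $2k+1$ points. Hence $v$ and $w$ lie in the same $G_u$-orbit, and $G$ is $2$-transitive. Thus $C$ is a $2$-design, and Fisher's inequality gives $|C|\geq n$.
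\end{proof}

\section{The \texorpdfstring{$2$}{2}-transitive groups}\label{groups}

We treat the projective case of Theorem~\ref{list} first.

\begin{lemma}\label{projective}
 Suppose that $\pg_{d-1}(q)$, where $d\geq3$, has $2k+1$ points. Let $\alpha$ be a set of $k$ points whose stabiliser in $\PGaL_d(q)$ is transitive on $\alpha\times\overline{\alpha}$. Then $q=2$ and $\alpha$ is a hyperplane.
\end{lemma}

\begin{proof}
 Call a line \emph{mixed} if it meets both $\alpha$ and $\overline{\alpha}$. The stabiliser of $\alpha$ is transitive on the mixed lines, so they all have the same number $x$ of points in $\alpha$ and the same number $y$ in $\overline{\alpha}$, where $x+y=q+1$.

 Fix $u\in\alpha$ and $v\in\overline{\alpha}$. The mixed lines through $v$ partition $\alpha$, so there are $k/x$ of them. Similarly, there are $(k+1)/y$ mixed lines through $u$. Hence $x$ and $y$ are coprime, and so $x\neq y$ because $x+y\geq3$. Each point lies on $2k/q$ lines in all, so $x\geq q/2$ and $y>q/2$. The only possibility is
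 \[
  x=q/2,\qquad y=q/2+1.
 \]
 In particular $k/x=2k/q$, that is, every line through $v$ is mixed.

 Let $\pi$ be a plane containing $u$ and $v$. Counting along the $q+1$ lines of $\pi$ through $v$ gives
 \[
  |\pi\cap\overline{\alpha}|=1+(q+1)(y-1)=(q+1)y-q.
 \]
 Each line through $u$ contains $0$ or $y$ points of $\overline{\alpha}$, so this number is a multiple of $y$. Thus $y=q/2+1$ divides $q$, which forces $q=2$ and $x=1$. A line with two points in $\alpha$ is therefore not mixed, and so lies in $\alpha$. Hence $\alpha$ is a subspace, and as it has $k=2^{d-1}-1$ points it is a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
 The codes in Examples~\ref{exGolay}--\ref{exBiplane} have $\delta\geq5$, and they are $2$-neighbour-transitive by Lemma~\ref{local}.

 Conversely, let $C$ be $2$-neighbour-transitive with $\delta\geq5$, let $G=\Aut(C)$ and let $\alpha\in C$. By \eqref{meet} and Lemma~\ref{local} we have $k\geq5$ and $n=2k+1$, and the orbits of $G_\alpha$ on $\Omega$ have lengths $k$ and $k+1$. By Lemma~\ref{twotrans}, $|C|\geq n$ and $G$ falls under one of the cases of Theorem~\ref{list}.

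 \medskip\noindent
 (a) \emph{Alternating and symmetric groups.} Here $G$ is transitive on $k$-subsets, so every vertex is a codeword, contrary to $\delta\geq5$.

 \medskip\noindent
 (b) \emph{Affine groups.} Since $p$ divides $2k+1$, the integer $k$ is invertible in $\F_p$. So $G_\alpha$ fixes the centroid $k^{-1}\sum_{u\in\alpha}u\in\Omega$. This is impossible, as $G_\alpha$ has no orbit of length $1$.

 \medskip\noindent
 (c) \emph{Groups of rank one.} Put $m=ef$, so that $k=2^{m-1}$ and $m\geq4$. Note that $q-1$ divides $n-2$, and that $q+1$ divides $n$ when $e=3$. Hence in all three families $|G|$ divides $2mn^2(n-1)(n-2)$. The orbit length $k+1$ divides $|G|$, and $n\equiv-1\pmod{k+1}$, so $k+1$ divides $12m$. Being odd, $k+1=2^{m-1}+1$ divides $3m$. But $9\nmid12$, and $2^{m-1}+1>3m$ for $m\geq5$, a contradiction.

 \medskip\noindent
 (d) \emph{Projective groups.} By Lemmas~\ref{local} and~\ref{projective}, $q=2$ and every codeword is a hyperplane. There are $n$ hyperplanes and $|C|\geq n$, so $C$ consists of all of them, and hence $G=\PGaL_d(2)$. Since $k\geq5$ we have $d\geq4$, as in part (2).

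 \medskip\noindent
 (e) \emph{The group $\mg_{23}$.} Let $\omega$ be the unique member of $\G$ with $|\alpha\ominus\omega|\leq3$. By uniqueness $G_\alpha$ fixes $\omega$, so $\alpha\ominus\omega$ is a union of $G_\alpha$-orbits. These have lengths $11$ and $12$, so $\alpha=\omega$. Thus $\alpha$ is an endecad and its $G$-orbit $C$ is the set of all endecads, as in part (1).

 \medskip\noindent
 (f) \emph{Degree $11$.} Here $k=5$, so by \eqref{meet} any two distinct codewords share exactly two points. Interchanging the roles of points and codewords in the $2$-design $C$ therefore gives another $2$-design, with $|C|$ points and $11$ blocks. Fisher's inequality yields $|C|\leq11$, and so $|C|=11$. Each pair of points then lies in $11\binom{5}{2}/\binom{11}{2}=2$ codewords. Hence $C$ is the $2$-$(11,5,2)$ design and $G\cong\PSL_2(11)$, as in part (3).
\end{proof}

\end{document}
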